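\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Large-scale decision-making with triads:\\ a short proof of the scalability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large population can reach a good decision without ever meeting in groups of more than three. Goel and Lee proved this for $n$ opinions forming a median graph: with high probability, $O(n\log^2 n)$ random triads produce a consensus whose total distance to the opinions is within a factor $1+O(\sqrt{\log n/n})$ of optimal. We give a short proof whose only outside ingredient is Hoeffding's inequality for fair coins. The time bound comes from a single one-step contraction, and the approximation bound comes from following a single shortest path. No hypercube embedding, formula for absorption times, or division into phases is needed. The proof also lowers the number of triads to $O(n\log n)$.
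\end{abstract}

\section{Introduction}

Discussion works well among a few people and poorly among thousands. One way around this is to assemble a large decision from many small ones. Goel and Lee~\cite{GL16} proposed a simple scheme of this kind. Everyone starts with a token. In each round, the holders of three random tokens agree on a representative and hand those tokens over, and this continues until one opinion has them all. Their main result, the \emph{scalability theorem}, says that on a median graph the scheme stops quickly at a nearly optimal opinion.

Their proof observes that the number of tokens on one side of an edge is a one-dimensional random walk. It then draws on two bodies of theory. The structure theory of median graphs writes every distance as a sum over cuts and bounds the number of cuts. The theory of urn functions gives the expected absorption time of the walk, which a restarting argument converts into a tail bound.

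We keep their random walk and replace both bodies of theory with direct arguments.
\begin{itemize}
\item For the \emph{time}, multiply the probability that the walk is at $r$ by $r^2(n-r)^2$. The largest of these numbers shrinks by a factor $1-\frac{3}{4n}$ in every round. This is verified from the transition probabilities in two displayed formulas, and it gives the tail bound directly, from any starting state.
\item For the \emph{approximation}, follow a shortest path from the winner to the optimum. Since the winner is never on the side of a clear minority, each step improves the objective only slightly. The triangle inequality bounds the number of steps.
\end{itemize}
The only structural fact we need is that the two sides of an edge are convex, and we derive it in one paragraph from the definition of a median graph. The other results of~\cite{GL16}, such as those on dyads and on strategic agents, are separate theorems and are not treated here.

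\section{Model}\label{sec:model}

\subsection{Opinions and median graphs}

There are $n\ge2$ participants. Their opinions $x_1,\dots,x_n$, with repetitions allowed, make up the node set $V$ of a connected, unweighted graph with shortest path distance $d$. The \emph{interval} between two nodes is
\[
I_{xy}=\{w\in V: d(x,w)+d(w,y)=d(x,y)\}.
\]
The graph is a \emph{median graph} if $I_{xy}\cap I_{xz}\cap I_{yz}$ consists of a single node, written $m(x,y,z)$, for all $x,y,z\in V$.

\subsection{The generalized median}

The cost of a node is $D(x)=\sum_{i=1}^n d(x,x_i)$, and a \emph{generalized median} $x^*$ is a node of least cost. In a median graph, the generalized median of three opinions $x,y,z$ is $m(x,y,z)$. Indeed,
\[
2\bigl(d(w,x)+d(w,y)+d(w,z)\bigr)\ge d(x,y)+d(x,z)+d(y,z),
\]
with equality exactly when $w$ lies in all three intervals.

\subsection{Triadic decision-making}

\begin{definition}[Goel and Lee]
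There are $n$ tokens, and token $i$ starts at $x_i$. In each round, three tokens are drawn independently and uniformly at random. If they are at $x,y,z$, the drawn tokens move to $m(x,y,z)$.\footnote{Only the drawn tokens move, as in the description and the analysis in~\cite{GL16}. A token may be drawn more than once.} We write $T$ for the first time at which all tokens are at one node, and $\hat x$ for that node.
\end{definition}

No token moves after time $T$, so we may let the rounds continue forever.

\section{Outline}

Section~\ref{sec:related} reviews earlier proofs and the sources of our ingredients. Section~\ref{sec:main} states and proves the theorem using three lemmas. These are proved in Appendix~\ref{app:median}, on median graphs, and Appendix~\ref{app:walk}, on the random walk. Section~\ref{sec:discussion} comments on sharpness.

\section{Related Work}\label{sec:related}

The closest work is~\cite{GL16}. From it we take the reduction to one walk per edge, the threshold $n/2-\sqrt{cn\ln n}$ for a clear minority, and the union bound. That paper imports its facts about the walk from an earlier study of opinions on a line~\cite{GL12}, which derives them from general results of Lee and Bruck on urn functions. The order $n\log n$ for the number of triads on a line is conjectured in~\cite{GL12}. Fain, Goel, Munagala and Sakshuwong~\cite{FGMS17} analyze a different deliberation process on median graphs, one coordinate of a hypercube embedding at a time.

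The walk has been studied under other names, up to details of sampling. It is the mean-field majority rule model of Krapivsky and Redner~\cite{KR03} and the tri-molecular approximate majority protocol of Condon, Hajiaghayi, Kirkpatrick and Ma\v{n}uch~\cite{CHKM20}. The latter prove consensus in $O(n\log n)$ steps with high probability, so this rate for two opinions is not new. Their proof, itself designed as a simplification, follows the gap between the opinions through successive stages using gambler's ruin and Chernoff estimates. Berenbrink et al.~\cite{BCG22} adapt it to a related process, with separate arguments for small, moderate and linear gaps. Mossel~\cite{Mos26} studies consensus times of related dynamics through Green's functions of birth--death chains. Lemma~\ref{lem:time} needs neither stages nor Green's functions. Bounding a nonnegative matrix in a weighted maximum norm is a standard Perron--Frobenius device. Our contribution there is the choice of weight, which we have not seen used for this walk.

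With its idle rounds removed, the walk is the Mabinogion urn of Williams~\cite{Wil91}, which Flajolet and Huillet~\cite{FH08} analyze by time reversal. The binomial absorption probability behind Lemma~\ref{lem:minority} is known (see~\cite{GL12}), and we include its verification for completeness.

Convexity of the sides of an edge (Lemma~\ref{lem:convex}) is also classical~\cite{Mul78}. So is comparing the costs of adjacent nodes by counting the two sides, which underlies the majority rule for medians~\cite{BB84}. Our final use of the triangle inequality is a familiar step in work on metric distortion.

\section{$O(n\log n)$ triads suffice to approximate the generalized median}\label{sec:main}

The scalability theorem of~\cite{GL16} states that, for $c\ge2$, with probability at least $1-(n\log n)/n^c$,
\[
T=O(cn\log^2n)\qquad\text{and}\qquad D(x^*)\le D(\hat x)\le\Bigl(1+O\bigl(\sqrt{c\log n/n}\bigr)\Bigr)D(x^*).
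\]
We prove the following explicit form.

\begin{theorem}\label{thm:main}
Suppose that the opinions of the $n$ participants form a median graph. Let $c\ge2$, and put
\[
\tau=\lceil 5cn\ln n\rceil,\qquad \epsilon=2\sqrt{c\ln n/n}.
\]
With probability at least $1-n^{1-c}$, triadic decision-making satisfies
\[
T\le\tau\qquad\text{and}\qquad (1-\epsilon)D(\hat x)\le(1+\epsilon)D(x^*).
\]
\end{theorem}

This implies the statement above. The inequality $D(x^*)\le D(\hat x)$ holds by definition, and $\frac{1+\epsilon}{1-\epsilon}\le1+8\sqrt{c\ln n/n}$ as soon as $\epsilon\le\frac12$. For each $c$ this leaves only finitely many $n$, which the $O(\cdot)$ absorbs. The ratio $\frac{1+\epsilon}{1-\epsilon}$ is exactly the one obtained inside the proof in~\cite{GL16}.

\begin{proof}
The plan is to show that, by time $\tau$, the tokens have all chosen one side of every edge, and never the side of a clear minority. Both conclusions then follow deterministically.

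\smallskip\noindent\emph{One edge.} For an ordered pair $(u,v)$ of adjacent nodes, let
\[
W_{uv}=\{w\in V: d(w,v)=d(w,u)+1\},
\]
and let $X_t$ be the number of tokens in $W_{uv}$ after round $t$. By Lemma~\ref{lem:convex}, the two sides $W_{uv}$ and $W_{vu}$ partition $V$, and the median of three nodes is on the side containing at least two of them. So $X_t$ rises by one if exactly two of the three draws are in $W_{uv}$, falls by one if exactly one is, and otherwise stays put. Thus $X_t$ is the Markov chain on $\{0,\dots,n\}$ whose moves, with $s=n-r$, are
\begin{equation}\label{eq:walk}
r\to r+1\ \text{ with probability }\frac{3r^2s}{n^3},\qquad
r\to r-1\ \text{ with probability }\frac{3rs^2}{n^3}.
\end{equation}
Each opinion in $W_{uv}$ contributes $-1$ to $D(u)-D(v)$, and each other opinion contributes $+1$. Hence
\begin{equation}\label{eq:gain}
D(u)-D(v)=n-2X_0.
\end{equation}

\smallskip\noindent\emph{All edges.} Call $(u,v)$ \emph{bad} if
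\[
0<X_\tau<n,\qquad\text{or}\qquad X_\tau=n\ \text{ and }\ n-2X_0>\epsilon n.
\]
By Lemma~\ref{lem:time}, the first event has probability at most $n^{3-15c/4}\le n^{-2c}$. By Lemma~\ref{lem:minority}, the second has probability at most $e^{-\epsilon^2n/2}=n^{-2c}$. There are fewer than $n^2$ ordered pairs, so the probability that any is bad is at most $2n^{2-2c}\le n^{1-c}$. Assume from now on that none is bad.

\smallskip\noindent\emph{Time.} Suppose that at time $\tau$ there are tokens at distinct nodes $u$ and $w$. Let $v$ follow $u$ on a shortest path to $w$. Then $u\in W_{uv}$ and $w\notin W_{uv}$, which makes $(u,v)$ bad. Therefore $T\le\tau$.

\smallskip\noindent\emph{Approximation.} Take a shortest path from $\hat x$ to $x^*$. Each of its steps $(u,v)$ has $\hat x\in W_{uv}$, and so has $X_\tau=n$. Since $(u,v)$ is not bad, \eqref{eq:gain} gives $D(u)-D(v)\le\epsilon n$. Summing along the path and applying the triangle inequality,
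\[
D(\hat x)-D(x^*)\le\epsilon n\,d(\hat x,x^*)
\le\epsilon\sum_{i=1}^n\bigl(d(\hat x,x_i)+d(x_i,x^*)\bigr)
=\epsilon\bigl(D(\hat x)+D(x^*)\bigr).\qedhere
\]
\end{proof}

\section{Concluding Discussion}\label{sec:discussion}

The order $n\log n$ is the best possible for this process. If the opinions are distinct, all tokens but one must be drawn before consensus, and by the coupon collector bound this takes $\Omega(n\log n)$ rounds with high probability.

The approximation guarantee is meaningful when $\epsilon<1$, both here and in the proof in~\cite{GL16}. Some such limit on the growth of $c$ with $n$ is unavoidable. Attach a path of length $\lfloor\sqrt n\rfloor$ to the center of a star, using $n$ nodes in all. The far end of the path has cost $\Omega(\sqrt n)\,D(x^*)$. It is by itself one side of an edge, so by Lemma~\ref{lem:time} and the martingale in Lemma~\ref{lem:minority} it wins with probability $2^{1-n}$. This exceeds the permitted failure probability when $c$ is a large multiple of $n/\log n$.

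\begin{thebibliography}{99}

\bibitem{BB84} H.-J. Bandelt and J.-P. Barth\'elemy. Medians in median graphs. \emph{Discrete Applied Mathematics} 8 (1984), 131--142.

\bibitem{BCG22} P. Berenbrink, A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, D. Kaaser and M. Rau. On the hierarchy of distributed majority protocols. arXiv:2205.08203, 2022.

\bibitem{CHKM20} A. Condon, M. Hajiaghayi, D. Kirkpatrick and J. Ma\v{n}uch. Approximate majority analyses using tri-molecular chemical reaction networks. \emph{Natural Computing} 19 (2020).

\bibitem{FGMS17} B. Fain, A. Goel, K. Munagala and S. Sakshuwong. Sequential deliberation for social choice. \emph{WINE} 2017. arXiv:1710.00771.

\bibitem{FH08} P. Flajolet and T. Huillet. Analytic combinatorics of the Mabinogion urn. \emph{Fifth Colloquium on Mathematics and Computer Science}, DMTCS Proceedings AI, 2008.

\bibitem{GL12} A. Goel and D. Lee. Triadic consensus: a randomized algorithm for voting in a crowd. \emph{WINE} 2012. arXiv:1210.0664.

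\bibitem{GL16} A. Goel and D. T. Lee. Towards large-scale deliberative decision-making: small groups and the importance of triads. \emph{EC} 2016. arXiv:1605.08143.

\bibitem{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58 (1963), 13--30.

\bibitem{KR03} P. L. Krapivsky and S. Redner. Dynamics of majority rule. arXiv:cond-mat/0303182, 2003.

\bibitem{Mos26} E. Mossel. Consensus times for monotone aggregation dynamics. arXiv:2609.04468, 2026.

\bibitem{Mul78} H. M. Mulder. The structure of median graphs. \emph{Discrete Mathematics} 24 (1978), 197--204.

\bibitem{Wil91} D. Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\appendix
\section*{APPENDIX}

\section{A property of median graphs}\label{app:median}

We use two immediate consequences of the triangle inequality:
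\begin{equation}\label{eq:nest}
w\in I_{xy}\ \Longrightarrow\ I_{xw}\cup I_{wy}\subseteq I_{xy},
\qquad\qquad
w\in W_{uv}\ \Longrightarrow\ I_{wu}\subseteq W_{uv}.
\end{equation}

\begin{lemma}\label{lem:convex}
Let $u,v$ be adjacent nodes of a median graph. Then $W_{uv}$ and $W_{vu}$ partition $V$. If $y,z\in W_{uv}$, then $I_{yz}\subseteq W_{uv}$, and in particular $m(x,y,z)\in W_{uv}$ for every $x$.
\end{lemma}

\begin{proof}
For any $w$, the node $m(w,u,v)$ lies in $I_{uv}=\{u,v\}$. If it is $u$ then $w\in W_{uv}$, and if it is $v$ then $w\in W_{vu}$. The two sets are disjoint by definition.

Suppose that a shortest path from $y$ to $z$ steps from $a\in W_{uv}$ to $b\in W_{vu}$. Then $u\in I_{av}\cap I_{zv}$ and $b\in I_{az}$. Also $b\in I_{av}$, because $d(b,v)=d(b,u)-1\le d(a,u)=d(a,v)-1$. By~\eqref{eq:nest}, both
\[
m(a,z,u)\in I_{az}\cap I_{au}\cap I_{zu}
\qquad\text{and}\qquad
m(b,z,v)\in I_{bz}\cap I_{bv}\cap I_{zv}
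\]
lie in $I_{az}\cap I_{av}\cap I_{zv}$, so they are the same node. But the first lies in $I_{au}\subseteq W_{uv}$ and the second in $I_{bv}\subseteq W_{vu}$, a contradiction.
\end{proof}

\section{Random walk lemmas for Theorem~\ref{thm:main}}\label{app:walk}

Here $X_t$ is the chain~\eqref{eq:walk}, started at any fixed state $X_0$, and $s$ always means $n-r$.

\begin{lemma}\label{lem:time}
For every $t\ge0$, we have $\Pr[0<X_t<n]\le n^3e^{-3t/(4n)}$.
\end{lemma}

\begin{proof}
Put $q_t(r)=r^2s^2\Pr[X_t=r]$, which vanishes at $r=0$ and $r=n$. For $0<r<n$, the chain reaches $r$ from $r$, $r-1$ or $r+1$, so~\eqref{eq:walk} gives
\[
q_{t+1}(r)=\Bigl(1-\frac{3rs}{n^2}\Bigr)q_t(r)
+\frac{3r^2s^2}{n^3}\Bigl(\frac{q_t(r-1)}{s+1}+\frac{q_t(r+1)}{r+1}\Bigr).
\]
The three coefficients are nonnegative. Since $\frac1r+\frac1s=\frac n{rs}$, their sum is
\[
1-\frac{3r^2s^2}{n^3}\Bigl(\frac1r-\frac1{r+1}+\frac1s-\frac1{s+1}\Bigr)
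\le1-\frac{3(s^2+r^2)}{2n^3}\le1-\frac3{4n},
\]
where we used $\frac1k-\frac1{k+1}\ge\frac1{2k^2}$ for $k\ge1$, and $r^2+s^2\ge n^2/2$. As $q_0\le n^4/16$, induction gives $q_t(r)\le\frac{n^4}{16}e^{-3t/(4n)}$ for all $r$. For $0<r<n$, divide by $r^2s^2\ge n^2/4$ and sum over $r$.
\end{proof}

\begin{lemma}\label{lem:minority}
If $\epsilon>0$ and $n-2X_0\ge\epsilon n$, then $\Pr[X_t=n]\le e^{-\epsilon^2n/2}$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Let $B_k$ be the number of heads in the first $k$ tosses of a fair coin, and let $h(r)=\Pr[B_{n-1}<r]$. The states $0$ and $n$ are absorbing. From any other state $r$, the expected change of $h$ in one round is
\[
\frac{3rs}{n^3\,2^{n-1}}\left(r\binom{n-1}{r}-s\binom{n-1}{r-1}\right)=0.
\]
So $h(X_t)$ is a martingale. Since $h\ge0$, $h(n)=1$ and $B_n\le B_{n-1}+1$,
\[
\Pr[X_t=n]\le\mathbb E[h(X_t)]=h(X_0)\le\Pr\bigl[B_n\le(1-\epsilon)n/2\bigr]\le e^{-\epsilon^2n/2}.
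\]
The last step is Hoeffding's inequality~\cite{Hoe63}: $\Pr[B_n\le n/2-\lambda]\le e^{-2\lambda^2/n}$ for $\lambda\ge0$.
\end{proof}

\end{document}
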